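\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\remark}{\medskip\noindent{\bf Remark.}\ \ }
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{\bf A short proof of least singular value universality\\
for sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

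\begin{document}
\maketitle

\begin{abstract}
Che and Lopatto proved that the least singular value of a sparse $N\times N$
random matrix with independent entries, constant mean, and a doubly stochastic
variance profile obeys the Gaussian limit law, up to a polynomially small error.
We give a short, self-contained proof that uses neither Dyson Brownian motion nor
Green function comparison. Following Tao and Vu, we reduce the problem to the
study of the kernel of the matrix with a few rows deleted. We then restore rows
in random order and exhibit a supermartingale, which shows that this kernel
detects neither the variance profile nor the mean. The proof also applies when
the sparsity parameter is only a large power of $\log N$.
\end{abstract}

\tableofcontents

\section{Introduction}

The local eigenvalue statistics of large Hermitian random matrices are known, in
great generality, to be independent of the distribution of the entries
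\cite{EYbook}. For a real $N\times N$ matrix $M$ with no symmetry, the same
question can be asked about the singular values
$0\le\lambda_1(M)\le\dots\le\lambda_N(M)$. The smallest of these is the
reciprocal of $\|M^{-1}\|$, so it measures the stability of the linear system
defined by $M$. We refer to \cite{RV} for background.

Let $G_d$ be a $d\times d$ matrix of independent standard real Gaussians, and set
$Z_d=\sqrt d\,\lambda_1(G_d)$. Edelman \cite{Ede} (see also
\cite[Theorem 1.1]{TV}) showed that $Z_d$ converges in distribution as
$d\to\infty$ to a random variable $Z$ with
\begin{equation}\label{e:edelman}
\P(Z\le r)=1-e^{-r^2/2-r},\qquad r\ge0 .
\end{equation}
Tao and Vu \cite{TV} extended this law, with a polynomial rate, to independent
centered entries with equal variances and sufficiently many bounded moments. They
estimate $\|M^{-1}\|$ from a small random sample of the inverse, and then apply a
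central limit theorem to a projection of the corresponding part of $M$.

Che and Lopatto \cite{CL} obtained the same law for sparse matrices with unequal
variances and a nonzero mean, a class that includes adjacency matrices of
Erd\H{o}s--R\'enyi digraphs. Their proof is dynamical. It combines a deformed
local law, a homogenization theorem for the singular value flow based on
\cite{LSY}, and a Green function comparison. Wang \cite{Wang} later analyzed the
flow by a different method and found much better rates for dense matrices with
equal variances. Another route to universality, through loop equations, was
recently developed for the bulk and the soft edge \cite{BH}, and it has been
applied to undirected graphs of polylogarithmic degree \cite{HK}.

This paper proves the main theorem of \cite{CL} without any flow of singular
values. We return to the sampling method of \cite{TV}, in which one projects a
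few rows of $M$ onto the kernel of the others. When the entries are centered and
have equal variances, the projected rows are automatically isotropic. In the
model of \cite{CL} they are not: each row has its own covariance, and there is a
common mean that may be large. To use the method, one must show that the
compression of each covariance matrix to the kernel is nearly a multiple of the
identity, and that the projection of the mean is nearly zero.

Such statements are forms of quantum unique ergodicity. They are usually proved
with the eigenvector moment flow \cite{BY} or with local laws for products of
resolvents \cite{CES}. Our main observation is that for a kernel they follow from
a fourth moment computation. Restoring a randomly chosen row to a matrix with a
$k$-dimensional kernel lowers the dimension by the fraction $1/k$. On average, it
lowers the squared Hilbert--Schmidt norm of the traceless part of any compressed
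matrix by a strictly larger fraction. Repeating this step gives polynomial decay.

Apart from this observation, the ideas we use are known. The sampling and
projection arguments of Section \ref{s:reduction} are those of \cite{TV}.
Section \ref{s:deloc} is a simple case of the standard Schur complement approach
to local laws \cite{EYbook}, with large deviation bounds of the type used in
\cite{EKYY} and the passage between scales from \cite{BKY}. Following a kernel as
rows are revealed is familiar from the study of random determinants \cite{NV}. We
prove all of these steps. The only results we quote are the limit
\eqref{e:edelman}, without a rate, and the inequalities of Freedman and
Hoeffding.

\section{Overview and main result}\label{s:main}

Here we state the main theorem and deduce it from a comparison with a small
Gaussian matrix, Theorem \ref{t:compare}. The comparison is proved in three
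steps. Step 1, in Section \ref{s:deloc}, shows that the kernel of $M$ with some
rows deleted is delocalized. Step 2, in Section \ref{s:iso}, is the new part of
the argument, and shows that the deleted rows have nearly isotropic projections
onto this kernel. Step 3, in Section \ref{s:reduction}, shows that these
projections form a nearly Gaussian matrix whose least singular value determines
that of $M$, up to a small error.

We write $\dagger$ for the transpose and set $w=N^{-1/2}(1,\dots,1)^\dagger$.

\begin{defn}\label{d:sparse}
Fix constants $c_0,C_0>0$. A sparse matrix with sparsity parameter
$q\in[1,N^{1/2}]$ and mean $f\in\R$ is an $N\times N$ matrix
$M=B+fww^\dagger$, where the entries $b_{ij}$ of $B$ are real, independent, and
centered. Their variances $s_{ij}$ form a doubly stochastic matrix $S$, and
\begin{equation}\label{e:model}
\frac{c_0}N\le s_{ij}\le\frac{C_0}N,\qquad
\E|b_{ij}|^k\le\frac{C_0^k}{Nq^{k-2}}\quad\text{for all }k\ge2 .
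\end{equation}
\end{defn}

This is \cite[Definition 2.1]{CL}, without the restrictions $q\ge N^\alpha$ and
$0\le f\le N^{1/2}$ made there. For example, a matrix of independent Bernoulli
variables with parameter $p\in[1/N,1/2]$, divided by $\sqrt{Np(1-p)}$, is sparse
with $q=\sqrt{Np}$.

\begin{thm}\label{t:main}
There is an absolute constant $C_*$ such that every sparse matrix with
$q\ge(\log N)^{C_*}$ satisfies
\begin{equation}
\sup_{r\ge0}\Big|\P\big(N\lambda_1(M)\le r\big)-\big(1-e^{-r^2/2-r}\big)\Big|
\le Cq^{-1/1000},
\end{equation}
where $C$ depends only on $c_0$ and $C_0$.
\end{thm}

If $q\ge N^\alpha$ for a fixed $\alpha>0$, the error is $O(N^{-c})$ with
$c=\alpha/1000$, uniformly in $r$. This is \cite[Theorem 2.2]{CL}. The extension
to polylogarithmic $q$ was suggested in the remark following
\cite[Definition 2.1]{CL}, and we do not know of an earlier proof. We have not
optimized the exponents, and we do not discuss the further results of \cite{CL}
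on joint distributions and correlated entries.

\subsection{Preliminaries}\label{s:prelim}

Throughout, $C$ denotes constants depending only on $c_0$ and $C_0$, we take $N$
large in terms of these, and
\[
L=(\log N)^2 .
\]
An event holds \emph{with overwhelming probability} if for each $D>0$ it fails
with probability at most $N^{-D}$ once $N\ge N_0(D,c_0,C_0)$, uniformly in all
other parameters. We freely intersect polynomially many such events. Inequalities
between symmetric matrices are inequalities of quadratic forms, and scalars stand
for multiples of the identity.

Taking $k$th roots in \eqref{e:model} and letting $k\to\infty$ gives
\begin{equation}\label{e:bounded}
|b_{ij}|\le C_0/q\quad\text{almost surely}.
\end{equation}
We use only this bound and the assumptions on $S$. Both are preserved by
transposition.

We may assume that the entries have densities, so that $M$ is almost surely
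invertible. Indeed, replace $b_{ij}$ by
$\sqrt{1-t^2}\,b_{ij}+t\sqrt{s_{ij}}\,\theta_{ij}$, with $\theta_{ij}$
independent and uniform on $[-\sqrt3,\sqrt3]$. This preserves $S$, and it
preserves \eqref{e:bounded} with a larger $C_0$. Theorem \ref{t:compare} below
passes to the limit $t\to0$ at fixed $N$.

Let $x_i\in\R^N$ be the $i$th row of $M$. Then $\sqrt Nx_i$ has mean $fw$ and
covariance
\[
D_i=\diag(Ns_{i1},\dots,Ns_{iN}),\qquad c_0\le D_i\le C_0 .
\]
For $T\subset\{1,\dots,N\}$, let $M^{(T)}$ be $M$ with the rows in $T$ deleted,
and let $P_T$ be the orthogonal projection onto its kernel. This kernel has
dimension $|T|$.

To compare distributions, set $h(x)=x^2/(1+x^2)$. Since $0\le h'(x)\le1$ and
$xh'(x)\le1$ for $x\ge0$,
\begin{equation}\label{e:h}
|h(x)-h(y)|\le\min\{|x-y|,\,|\log(x/y)|\},\qquad x,y>0 .
\end{equation}
For nonnegative random variables $X$ and $X'$, define
\[
\rho(X,X')=\sup_\phi\big|\E\phi(h(X))-\E\phi(h(X'))\big|,
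\]
where $\phi$ ranges over the $1$-Lipschitz functions on $[0,1]$ with $\phi(0)=0$.
This is the Wasserstein distance between two laws on $[0,1]$, so convergence in
distribution implies convergence in $\rho$.

\begin{thm}\label{t:compare}
Let $M$ be a sparse matrix, and let $d$ be an integer with
\begin{equation}\label{e:d}
L^{128}\le d\le q^{1/40}.
\end{equation}
Then $\rho(N\lambda_1(M),Z_d)\le Cd^{-1/8}$.
\end{thm}

\subsection{Proof of Theorem \ref{t:main}}

We first obtain a rate in Edelman's theorem. For large $d$, apply Theorem
\ref{t:compare} to the matrix of size $N=(2d)^{80}$ with independent symmetric
entries $\pm N^{-1/2}$, for which $q=N^{1/2}$. Both $d$ and $2d$ satisfy
\eqref{e:d}, so $\rho(Z_d,Z_{2d})\le Cd^{-1/8}$. Summing this bound over
$d,2d,4d,\dots$ and using \eqref{e:edelman}, we get $\rho(Z_d,Z)\le Cd^{-1/8}$.

Now let $M$ be as in Theorem \ref{t:main}, and take $d=\lfloor q^{1/40}\rfloor$.
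This satisfies \eqref{e:d} if $C_*=11000$. Hence
\begin{equation}\label{e:rho}
\rho(N\lambda_1(M),Z)\le Cd^{-1/8}.
\end{equation}
By \eqref{e:edelman}, $\arctan Z$ has a bounded density. Since
$\arctan Z=\arcsin\sqrt{h(Z)}$, it follows that $h(Z)$ lies in any given interval
of length $\delta$ with probability at most $C\sqrt\delta$. Approximate the
indicator of $[0,h(r)]$ from above and below by $\delta^{-1}$-Lipschitz
functions. Then \eqref{e:rho} gives
\[
\big|\P(N\lambda_1(M)\le r)-\P(Z\le r)\big|\le C\delta^{-1}d^{-1/8}+C\sqrt\delta .
\]
With $\delta=d^{-1/12}$, the right side is $Cd^{-1/24}\le Cq^{-1/960}$. \qed

\remark When $q\ge N^\alpha$, the constants $C_0^k$ in \eqref{e:model} may be
replaced by arbitrary constants $C_k$, which allows unbounded entries. Let
$b_{ij}'$ be $b_{ij}\one(|b_{ij}|\le q^{-1/2})$, recentered and rescaled to have
variance $s_{ij}$. Then $|b'_{ij}|\le3q^{-1/2}$, and Markov's inequality gives
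$\E|b_{ij}-b'_{ij}|^2=O(N^{-D})$ for every $D$. The resulting change in
$N\lambda_1$ is negligible in $\rho$, so the theorem holds with $q^{1/2}$ in
place of $q$ and a constant depending also on $\alpha$ and the $C_k$.

\section{Delocalization}\label{s:deloc}

For a matrix $A$ and $\eta>0$, set
\[
R(A)=R_\eta(A)=\eta(A^\dagger A+\eta^2)^{-1}.
\]
The main result of this section is an upper bound on the diagonal entries of this
matrix. Subsection \ref{s:ld} contains two concentration estimates, and
Subsection \ref{s:boot} proves the bound and applies it to $P_T$.

\begin{prop}\label{p:deloc}
Suppose $L^{32}\le\ell\le q$, and let $\eta=\ell^{7/8}/N$. For any deterministic
set $T$ with $|T|=k\le\ell$, with overwhelming probability,
\[
\max_j\,\eta R_\eta(M^{(T)})_{jj}\le\frac{k+C\ell^{7/8}}N .
\]
\end{prop}

\subsection{Concentration}\label{s:ld}

Freedman's inequality \cite{Fre} states the following. If martingale differences
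$\xi_j$ satisfy $|\xi_j|\le b$, and their conditional variances sum to at most
$b^2$, then $\P(|\sum\xi_j|\ge tb)\le2\exp(-t^2/(2+2t))$ for $t>0$. So if the
hypotheses hold with $Cb$ in place of $b$, then $|\sum\xi_j|\le Lb$ with
overwhelming probability.

\begin{lem}\label{l:quad}
Let $\beta$ be a row or column of $B$, possibly with some coordinates deleted.
Let $H$ be a deterministic symmetric matrix with $0\le H\le\eta^{-1}$ and
$\max_jH_{jj}\le\Gamma$, where $\Gamma\ge1$. Set
$\delta=q^{-1}+(N\eta)^{-1/2}$. With overwhelming probability,
\[
\|H\beta\|_\infty\le L\Gamma\delta,\qquad
\Big|\ip\beta{H\beta}-\sum_jH_{jj}\,\E\beta_j^2\Big|\le3L^2\Gamma\delta .
\]
\end{lem}

\begin{proof}
We have $|H_{jl}|\le\Gamma$ and $\sum_lH_{jl}^2\le\Gamma/\eta$. Hence
$(H\beta)_j$ and $y_j=\sum_{l<j}H_{jl}\beta_l$ are sums of independent centered
terms bounded by $C\Gamma/q$, with total variance at most $C\Gamma/(N\eta)$. With
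overwhelming probability, all of these sums are at most $L\Gamma\delta$ in
absolute value. The remaining quantity is
\[
\sum_jH_{jj}(\beta_j^2-\E\beta_j^2)+2\sum_j\beta_jy_j .
\]
The first sum has terms bounded by $C\Gamma/q^2$ and variance at most
$C\Gamma^2/q^2$, so Freedman's inequality applies with $b=\Gamma/q$. In the
second sum we may replace $y_j$ by $y_j\one(|y_j|\le L\Gamma\delta)$. The result
is a martingale to which the inequality applies with $b=L\Gamma\delta$.
\end{proof}

The next lemma is the reason that no bound on $f$ is needed.

\begin{lem}\label{l:mean}
Let $A$ be a fixed submatrix of $M$ or $M^\dagger$ with $n\ge N/2$ rows, and let
$m$ be the common expectation of these rows. With overwhelming probability,
$\ip m{R_\eta(A)m}\le16L^2/(N\eta)$ for all $\eta\in(0,1]$.
\end{lem}

\begin{proof}
Let $\one$ be the all-ones vector. Then $nm=A^\dagger\one-(A-\E A)^\dagger\one$.
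By Freedman's inequality, with overwhelming probability each coordinate of
$(A-\E A)^\dagger\one$ is at most $L$ in absolute value. Write $R=R_\eta(A)$.
Since $\|R^{1/2}A^\dagger\|\le\eta^{1/2}$ and $\|R^{1/2}\|\le\eta^{-1/2}$, we
obtain
\[
n|R^{1/2}m|\le\sqrt{n\eta}+L\sqrt{N/\eta}\le2L\sqrt{N/\eta}.\qedhere
\]
\end{proof}

\subsection{Self-consistent equations}\label{s:boot}

\begin{proof}[Proof of Proposition \ref{p:deloc}]
Set $A=M^{(T)}$ and $\eps=\ell^{-1/8}$. In this proof $\eta$ ranges over the
scales $2^t\ell^{7/8}/N\le1$, where $t=0,1,\dots$. Define
\[
u_i=R(A^\dagger)_{ii}\quad(i\notin T),\qquad v_j=R(A)_{jj}\quad(1\le j\le N).
\]
Let $R^{(i)}$ be $R$ of the matrix $A$ with row $i$ deleted, and let
$\tilde R^{(j)}$ be $R$ of the matrix $A^\dagger$ with row $j$ deleted. Let
$\Gamma=\Gamma(\eta)$ be the maximum of $1$ and all diagonal entries of $R(A)$,
$R(A^\dagger)$, $R^{(i)}$, and $\tilde R^{(j)}$, over all $i$ and $j$. The Schur
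complement and Sherman--Morrison formulas give
\begin{equation}\label{e:schur}
\frac1{u_i}=\eta+\ip{x_i}{R^{(i)}x_i},\qquad
R^{(i)}_{jj}=v_j+u_i\,(R^{(i)}x_i)_j^2 .
\end{equation}

Write $x_i=\beta+m$, where $m=\E x_i$, and note that $R^{(i)}$ is independent of
$\beta$. At every scale, the parameter $\delta$ of Lemma \ref{l:quad} satisfies
$L^2\delta\le2\eps^3$. That lemma controls the terms involving only $\beta$, and
in particular gives $\ip\beta{R^{(i)}\beta}\le C\Gamma$. By Lemma \ref{l:mean}
and the Cauchy--Schwarz inequality for the form $R^{(i)}$, each of
$(R^{(i)}m)_j$, $\ip\beta{R^{(i)}m}$, and $\ip m{R^{(i)}m}$ is
$O(L\delta\Gamma^{1/2})$. Therefore, with overwhelming probability,
\begin{equation}\label{e:ld}
\|R^{(i)}x_i\|_\infty+\Big|\ip{x_i}{R^{(i)}x_i}-\sum_js_{ij}R^{(i)}_{jj}\Big|
\le C\eps^3\Gamma
\end{equation}
for all $i\notin T$ and all scales. The analogues of \eqref{e:schur} and
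\eqref{e:ld} hold for the columns of $A$. We work on the event where all these
bounds hold, and the rest of the proof is deterministic.

We claim that at each scale,
\begin{equation}\label{e:claim}
\Gamma(\eta)\le\frac4\eps\quad\Longrightarrow\quad
\max_jv_j\le\frac k{N\eta}+C\quad\text{and}\quad\Gamma(\eta)\le\frac2\eps .
\end{equation}
The hypothesis holds at the largest scale, where $\Gamma\le1/\eta\le2$. Also
$R_\eta\le2R_{2\eta}$, so $\Gamma(\eta)\le2\Gamma(2\eta)$. Thus \eqref{e:claim}
propagates down to the smallest scale, where it gives the proposition.

To prove the claim, suppose $\Gamma\le4/\eps$. By \eqref{e:schur} and
\eqref{e:ld},
\begin{equation}\label{e:minor}
R^{(i)}_{jj}=v_j+O(\eps^3),\qquad \tilde R^{(j)}_{ii}=u_i+O(\eps^3),
\end{equation}
and hence
\[
\frac1{u_i}=\eta+\sum_js_{ij}v_j+O(\eps^2),\qquad
\frac1{v_j}=\eta+\sum_{i\notin T}s_{ij}u_i+O(\eps^2).
\]
Let $\bar u$ and $\bar v$ be the averages of the $u_i$ and the $v_j$. Extend $u$
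to a vector in $\R^N$ by setting $u_i=\bar u$ for $i\in T$. Including these
indices changes the last sum by $O(\Gamma k/N)=O(\eps^7)$, because
$k/N\le\ell/q^2\le\eps^8$. Multiplying by $u_i$ and $v_j$, we find for
$i\notin T$ and all $j$ that
\begin{equation}\label{e:sce}
u_i\big(\eta+(Sv)_i\big)=1+O(\eps),\qquad
v_j\big(\eta+(S^\dagger u)_j\big)=1+O(\eps).
\end{equation}

For a positive vector $v$, let $\omega(v)=\max v/\min v-1$. Since $S$ is
stochastic with entries at least $c_0/N$, we have
\[
\max Sv-\min Sv\le(1-c_0)(\max v-\min v),\qquad \min Sv\ge\min v .
\]
The same holds for $S^\dagger$. By \eqref{e:sce}, the number
$\omega=\max\{\omega(u),\omega(v)\}$ therefore satisfies
\[
1+\omega\le(1+C\eps)\big(1+(1-c_0)\omega\big),
\]
so $\omega\le C\eps$. Using \eqref{e:sce} again gives $\bar u\bar v\le2$.

Finally, $A^\dagger A$ has the eigenvalues of $AA^\dagger$ together with $k$
additional zeros, so
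\[
N\bar v=(N-k)\bar u+k/\eta .
\]
In particular $\bar v\ge\bar u/2$, which forces $\bar u\le2$ and then
$\bar v\le k/(N\eta)+2$. Since $\omega\le C\eps$ and $k/(N\eta)\le1/\eps$, we get
$u_i\le3$ and $v_j\le k/(N\eta)+C$. With \eqref{e:minor}, this gives
$\Gamma\le1/\eps+C\le2/\eps$ and proves \eqref{e:claim}.
\end{proof}

\begin{cor}\label{c:kernel}
Let $T$ be deterministic with $L^{32}\le|T|=k\le q$. With overwhelming
probability,
\begin{equation}\label{e:kernel}
\max_j(P_T)_{jj}\le\frac{2k}N,\qquad
\max_i|\tr P_TD_i-k|\le Ck^{7/8},\qquad |fP_Tw|\le4L .
\end{equation}
\end{cor}

\begin{proof}
We have $P_T\le\eta R_\eta(M^{(T)})$ for every $\eta$. The third bound then
follows from Lemma \ref{l:mean}. Proposition \ref{p:deloc} with $\ell=k$ gives
$(P_T)_{jj}\le k'/N$, where $k'=k+Ck^{7/8}$, and this implies the first bound.
For the second, use $\sum_js_{ij}=1$ and $\tr P_T=k$ to write
\[
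0\le k'-\tr P_TD_i=\sum_jNs_{ij}\Big(\frac{k'}N-(P_T)_{jj}\Big)\le C_0(k'-k).
\qedhere
\]
\end{proof}

\section{Isotropy of the kernel}\label{s:iso}

Corollary \ref{c:kernel} identifies the trace of the compressed covariance
$P_TD_iP_T$. In this section we control the whole matrix and improve the bound on
the mean.

\begin{prop}\label{p:iso}
Let $d$ satisfy \eqref{e:d}, and let $J$ be a deterministic set with $|J|=d$. Set
$\tau_i=d^{-1}\tr P_JD_i$. With overwhelming probability,
\[
\max_i\hs{P_J(D_i-\tau_i)P_J}\le d^{-2},\qquad |fP_Jw|\le d^{-2}.
\]
\end{prop}

We delete many more rows than those in $J$ and restore them in random order.
Subsection \ref{s:process} defines this process, Subsection \ref{s:step} analyzes
one step, and Subsection \ref{s:conc} iterates the estimate.

\subsection{Preliminaries}\label{s:process}

Set $K=\lfloor q\rfloor$. Independently of $M$, choose $T_K$ uniformly among the
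sets of size $K$ that contain $J$. For $k=K,\dots,d+1$, form $T_{k-1}$ by
removing from $T_k$ a uniformly chosen element of $T_k\setminus J$. Then $T_d=J$.
Write $P_k=P_{T_k}$.

Let $\F_k$ be generated by $T_k,\dots,T_K$ and the rows $x_i$ with $i\notin T_k$.
These $\sigma$-algebras increase as $k$ decreases. Given $\F_k$, the next index
$i$ is uniform on $T_k\setminus J$, and given also $i$, the row $x_i$ has its
original distribution.

For a symmetric matrix $A$, define
\[
\Phi_k(A)=\min_{\tau\in\R}\hs{P_k(A-\tau)P_k}^2 .
\]
The minimum is attained at $\tau=k^{-1}\tr P_kA$. Since $P_{k-1}\le P_k$, we have
$\Phi_{k-1}(A)\le\Phi_k(A)$. We also have
\begin{equation}\label{e:trivial}
\Phi_k(D_i)\le C_0^2k,\qquad \Phi_k(f^2ww^\dagger)=(1-1/k)\,|fP_kw|^4 .
\end{equation}

For $2d\le k\le K$, let $\G_k\in\F_k$ be the event that \eqref{e:kernel} holds
for $T=T_k$ and that
\begin{equation}\label{e:balance}
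\frac1{k-d}\sum_{i\in T_k\setminus J}D_i\ge1-k^{-1/8}.
\end{equation}
This event holds with overwhelming probability. For \eqref{e:kernel}, condition
on $T_k$ and use Corollary \ref{c:kernel}. For \eqref{e:balance}, we use
Hoeffding's inequality \cite[Section 6]{Hoe}: the average of $n$ samples drawn
without replacement from numbers in $[0,C_0]$ falls below the population average
by $t$ with probability at most $\exp(-2nt^2/C_0^2)$. Here $n=k-d\ge k/2$, and
since the columns of $S$ sum to one, the average of $Ns_{ij}$ over $i\notin J$ is
at least $1-C_0d/N$ for each $j$. Take $t=k^{-1/8}/2$.

\begin{lem}\label{l:var}
Condition on $\F_k$ and suppose that $\G_k$ holds. Fix $i\in T_k$ and set
$y=\sqrt NP_kx_i$. Then every $\F_k$-measurable symmetric matrix $H$ with
$H=P_kHP_k$ satisfies
\[
\Var\ip y{Hy}\le CL^2\hs H^2 .
\]
\end{lem}

\begin{proof}
Write $y=P_k\xi+\mu$, where $\xi_j=\sqrt Nb_{ij}$ and $\mu=fP_kw$. Up to a
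constant, $\ip y{Hy}$ equals $\ip\xi{H\xi}+2\ip\xi{H\mu}$. The second term has
variance at most $C|H\mu|^2\le CL^2\hs H^2$. Since $\E\xi_j^4\le CN/q^2$, the
first has variance at most
\[
C\hs H^2+\frac{CN}{q^2}\sum_jH_{jj}^2 .
\]
Now $H_{jj}^2=\ip{P_ke_j}{He_j}^2\le(2k/N)|He_j|^2$ by \eqref{e:kernel}. Sum over
$j$ and use $k\le q$.
\end{proof}

\subsection{Restoring one row}\label{s:step}

The following lemma is the key estimate. Define the $\F_k$-measurable quantities
\[
\Theta_k=\frac1k\max_i\Phi_k(D_i),\qquad
\kappa_k=\frac13\max\{c_0,\,1-\Theta_k\}.
\]
What matters is that $\kappa_k\ge c_0/3>0$. The second term in the maximum, and
the power $L$ below, serve only to make the exponent in Theorem \ref{t:main}
independent of $c_0$.

\begin{lem}\label{l:step}
Let $A$ be a deterministic symmetric matrix, and let $2d<k\le K$. On $\G_k$,
\[
\E\big[\Phi_{k-1}(A)^L\,\big|\,\F_k\big]
\le\exp\Big(-L\,\frac{1+\kappa_k}k\Big)\,\Phi_k(A)^L .
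\]
\end{lem}

\begin{proof}
Condition on $\F_k$. We may assume $\Phi_k(A)>0$, and by scaling that
$\Phi_k(A)=1$. Let $E=P_k(A-\tau)P_k$ with the minimizing $\tau$, so that
$\tr E=0$ and $\hs E=1$. Since $k\ge L^{128}$, quantities such as $L^2k^{-1/8}$
and $L^5/k$ tend to zero, and we denote them by $o(1)$.

Let $i$ be the next index and $y=\sqrt NP_kx_i$. Because $P_{k-1}y=0$, the matrix
\[
E'=E-\frac1{2k}\big(yy^\dagger E+Eyy^\dagger\big)
\]
satisfies $P_{k-1}E'P_{k-1}=P_{k-1}(A-\tau)P_{k-1}$. Therefore
\begin{equation}\label{e:zeta}
\Phi_{k-1}(A)\le\hs{E'}^2=1-\zeta,\qquad
\zeta=\frac2k|Ey|^2-\frac1{2k^2}\Big(|y|^2|Ey|^2+\ip y{Ey}^2\Big).
\end{equation}

First fix $i$, and let $\E_i$ be the expectation over $x_i$. With $\mu=fP_kw$,
set
\[
W=\E_i\,yy^\dagger=P_kD_iP_k+\mu\mu^\dagger,\qquad
a_i=\tr E^2W,\qquad t_i=\tr EW .
\]
By \eqref{e:kernel}, $\tr W=k+O(k^{7/8})$ and $a_i\le\|W\|\le CL^2$. Apply Lemma
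\ref{l:var} with $H=P_k$, $E^2$, and $E$, and bound the covariance of $|y|^2$ and
$|Ey|^2$ by the Cauchy--Schwarz inequality. This gives
\[
\E_i|y|^2|Ey|^2\le a_i\tr W+CL^2\sqrt k,\qquad
\E_i\ip y{Ey}^2\le t_i^2+CL^2 ,
\]
and hence
\begin{equation}\label{e:drift}
k\,\E_i\zeta\ge\frac32a_i-\frac{t_i^2}{2k}-o(1).
\end{equation}

We bound $t_i$ in two ways, both using $\tr E=0$. The matrix $W'=W-c_0P_k$ is
positive semidefinite, so the Cauchy--Schwarz inequality gives
\[
\frac{t_i^2}k=\frac{(\tr EW')^2}k\le\frac{\tr W'}k\,\tr E^2W'\le(1-c_0)a_i+o(1).
\]
Also $|t_i|\le\Phi_k(D_i)^{1/2}+|\mu|^2$, so $t_i^2/k\le\Theta_k+o(1)$.

Now average over $i\in T_k\setminus J$. Since $a_i\ge\tr E^2D_i$, the average of
$a_i$ is at least $1-o(1)$ by \eqref{e:balance}. Inserting each bound on $t_i$
into \eqref{e:drift} in turn, we obtain
\begin{equation}\label{e:gain}
k\,\E\zeta\ge\max\Big\{1+\frac{c_0}2,\ \frac32-\frac{\Theta_k}2\Big\}-o(1)
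=1+\frac32\kappa_k-o(1).
\end{equation}

To finish, let $\zeta_+=\max\{\zeta,0\}$. Then $\zeta_+\le2|Ey|^2/k$, so
$\E\zeta_+^2\le CL^4/k^2$ by Lemma \ref{l:var}. By \eqref{e:zeta} and
$\Phi_{k-1}(A)\le1$,
\[
\Phi_{k-1}(A)^L\le e^{-L\zeta_+}\le1-L\zeta+\tfrac12L^2\zeta_+^2 .
\]
By \eqref{e:gain}, the expectation of the right side is at most
$1-\frac Lk\big(1+\frac32\kappa_k-o(1)\big)$. The lemma follows, since
$\kappa_k\ge c_0/3$.
\end{proof}

\subsection{Conclusion}\label{s:conc}

\begin{proof}[Proof of Proposition \ref{p:iso}]
By Lemma \ref{l:step}, the process
\[
\one(\G_{k+1}\cap\dots\cap\G_K)\,\Phi_k(A)^L
\exp\Big(L\sum_{l=k+1}^K\frac{1+\kappa_l}l\Big),\qquad k=K,K-1,\dots,2d,
\]
is a nonnegative supermartingale. By Markov's inequality conditional on $\F_K$,
each term exceeds $e^L\Phi_K(A)^L$ with probability at most $e^{-L}$. So with
overwhelming probability, all the events $\G_k$ hold and
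\begin{equation}\label{e:decay}
\Phi_k(A)\le e\,\Phi_K(A)\exp\Big(-\sum_{l=k+1}^K\frac{1+\kappa_l}l\Big)
\end{equation}
for all $2d\le k\le K$ and all $A\in\{D_1,\dots,D_N,f^2ww^\dagger\}$. For these
$A$, we have $\Phi_K(A)\le CK$ by \eqref{e:trivial} and \eqref{e:kernel}.

Using $\kappa_l\ge c_0/3$ in \eqref{e:decay} gives $\Theta_k\le C(k/K)^{c_0/3}$.
Hence $\Theta_l\le1/4$, and so $\kappa_l\ge1/4$, whenever $2d\le l\le K/C'$,
where $C'$ depends only on $c_0$ and $C_0$. A second use of \eqref{e:decay} now
gives
\[
\Phi_d(A)\le\Phi_{2d}(A)\le CK\Big(\frac dK\Big)^{5/4}\le Cd^{5/4-10}
\le\tfrac12d^{-8},
\]
because $K\ge d^{40}$. For $A=D_i$ this implies the first claim. For
$A=f^2ww^\dagger$ it implies the second, by \eqref{e:trivial}.
\end{proof}

\section{Reduction to a small Gaussian matrix}\label{s:reduction}

In this section we prove Theorem \ref{t:compare} by the method of \cite{TV}. Let
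$d$ satisfy \eqref{e:d}. For a set $J$ of size $d$, let $M_J$ be the $d\times N$
matrix formed by the rows in $J$. Let $U$ be an $N\times d$ matrix whose columns
are an orthonormal basis of $\ker M^{(J)}$, chosen as a measurable function of
$M^{(J)}$. Set
\[
Y=\sqrt NM_JU,\qquad X_J=\sqrt d\,\lambda_1(Y),\qquad X=N\lambda_1(M).
\]
Subsection \ref{s:sample} compares $X$ with $X_J$, and Subsection \ref{s:clt}
compares $X_J$ with $Z_d$.

\subsection{Sampling}\label{s:sample}

\begin{lem}\label{l:sample}
If $J$ is a uniformly random set of size $d$, independent of $M$, then
\[
\E|h(X)-h(X_J)|\le Cd^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $z_1,\dots,z_N$ be the columns of $M^{-1}$. Those indexed by $J$ form the
matrix $U(M_JU)^{-1}$, as one checks by multiplying on the left by $M$. Therefore
\begin{equation}\label{e:norms}
X^{-2}=\frac1{N^2}\Big\|\sum_{i=1}^Nz_iz_i^\dagger\Big\|,\qquad
X_J^{-2}=\frac1{N^2}\Big\|\frac Nd\sum_{i\in J}z_iz_i^\dagger\Big\| .
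\end{equation}
Let $\E_J$ be the expectation over $J$. The variables $\frac Nd\one(i\in J)-1$
are centered and negatively correlated, and have variance at most $N/d$. Since
$\tr(z_iz_i^\dagger z_lz_l^\dagger)\ge0$, it follows that
\[
\E_J\Big\|\frac Nd\sum_{i\in J}z_iz_i^\dagger-\sum_{i=1}^Nz_iz_i^\dagger
\Big\|_{\mathrm{HS}}^2\le\frac Nd\sum_{i=1}^N|z_i|^4 .
\]
With \eqref{e:norms}, this gives
\begin{equation}\label{e:samp}
\E_J|X_J^{-2}-X^{-2}|\le\frac{\max_i|z_i|^2}{N\sqrt d}.
\end{equation}

Apply Proposition \ref{p:deloc} to $M^\dagger$ with $T=\emptyset$ and
$\ell=d^{1/4}$. Then $1\le N\eta\le d^{1/4}$, and with overwhelming probability
$((MM^\dagger+\eta^2)^{-1})_{ii}\le C/\eta$ for all $i$. On this event,
\[
|z_i|^2=\big((MM^\dagger)^{-1}\big)_{ii}
\le\Big(1+\frac{\eta^2}{\lambda_1(M)^2}\Big)\frac C\eta
\le CNd^{1/4}(1+X^{-2}).
\]
Insert this into \eqref{e:samp}. Since $h(x)=(1+x^{-2})^{-1}$, we have
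$|h(X)-h(X_J)|\le|X_J^{-2}-X^{-2}|/(1+X^{-2})$, which gives the required bound on
this event. Its complement is negligible because $0\le h\le1$.
\end{proof}

\subsection{Gaussian approximation}\label{s:clt}

\begin{lem}\label{l:clt}
For every deterministic set $J$ of size $d$, we have
$\rho(X_J,Z_d)\le Cd^{-1/8}$.
\end{lem}

\begin{proof}
Condition on $M^{(J)}$. We may suppose that the conclusions of Corollary
\ref{c:kernel} and Proposition \ref{p:iso} hold for $P_J=UU^\dagger$. In
particular, $\tau_i=1+O(d^{-1/8})$. Fix $\phi$ as in the definition of $\rho$,
and define a function on $d\times d$ matrices by
\[
F(Y)=\phi\big(h(\sqrt d\,\lambda_1(Y))\big).
\]
It is $\sqrt d$-Lipschitz in the Hilbert--Schmidt norm. With
$\xi_{ij}=\sqrt Nb_{ij}$, the row of $Y$ indexed by $i\in J$ is
\[
fU^\dagger w+\sum_j\xi_{ij}U^\dagger e_j,\qquad\text{where}\quad
|U^\dagger e_j|^2=(P_J)_{jj}\le\frac{2d}N .
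\]

We first use Lindeberg's method to replace the $\xi_{ij}$ by independent centered
Gaussians with the same variances. Call the resulting matrix $Y'$. Set
$\delta=d^{-2}$ and $F_\delta(Y)=\E F(Y+\delta G_d)$, where the expectation is
over an independent $G_d$. Then $|F-F_\delta|\le d^{3/2}\delta=d^{-1/2}$. Placing
one derivative on $F$ and two on the Gaussian density shows that the third
derivative of $F_\delta$ in any direction $\Delta$ is at most
$2\sqrt d\,\delta^{-2}\hs\Delta^3$ in absolute value. The third absolute moments
of $\xi_{ij}$ and of its replacement are at most $C\sqrt N/q$. Exchanging the
variables one at a time and using Taylor's theorem, we find
\[
|\E F_\delta(Y)-\E F_\delta(Y')|
\le Cd^{9/2}\,\frac{\sqrt N}q\sum_{i\in J}\sum_j(P_J)_{jj}^{3/2}
\le\frac{Cd^7}q .
\]
Thus $|\E F(Y)-\E F(Y')|\le Cd^{-1/2}$.

The rows of $Y'$ may be written as $fU^\dagger w+\Sigma_i^{1/2}g_i$, where
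$\Sigma_i=U^\dagger D_iU$ and the $g_i$ are the rows of a copy of $G_d$. By
Proposition \ref{p:iso}, $|fU^\dagger w|\le d^{-2}$ and
\[
\hs{\Sigma_i^{1/2}-\tau_i^{1/2}}\le\tau_i^{-1/2}\hs{\Sigma_i-\tau_i}\le Cd^{-2}.
\]
Set $\Lambda=\diag(\tau_i^{1/2})_{i\in J}$. Then
$\E\hs{Y'-\Lambda G_d}^2\le Cd^{-3}$, so $|\E F(Y')-\E F(\Lambda G_d)|\le C/d$.
Finally, $\lambda_1(\Lambda G_d)=(1+O(d^{-1/8}))\lambda_1(G_d)$, so
$|F(\Lambda G_d)-F(G_d)|\le Cd^{-1/8}$ by \eqref{e:h}. Adding the three errors
and removing the conditioning completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compare}]
Take $J$ uniformly random. Lemma \ref{l:sample} gives $\rho(X,X_J)\le Cd^{-1/4}$.
Averaging Lemma \ref{l:clt} over $J$ gives $\rho(X_J,Z_d)\le Cd^{-1/8}$. The
theorem follows from the triangle inequality.
\end{proof}

\end{document}
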